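\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{esint}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\capacity}{\mathrm{cap}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\w}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

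\title[Wolff's inequality in arbitrary domains]
{Wolff's inequality in arbitrary domains and quasilinear elliptic equations with sub-natural growth terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Wolff's inequality for the Dirichlet problem $-\Delta_{p,w}u=\sigma$ in an arbitrary bounded domain $\Omega$.
For every $0<\gamma<\infty$, the energy $\int u^{\gamma}\,d\sigma$ is comparable to the corresponding integral of an explicit potential.
This potential is the Wolff potential, cut off at the scale where the Wiener integral of $\R^{n}\setminus\Omega$ reaches one.
The constants are independent of $\Omega$.
We deduce explicit necessary and sufficient conditions for solutions of finite generalized energy to $-\Delta_{p,w}u=\sigma u^{q}$, $0<q<p-1$, and criteria for trace inequalities with zero boundary values for all exponents.
We also characterize the open sets that satisfy the $p$-Hardy inequality by a single condition on balls.
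\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $\Omega$ be an open subset of $\R^{n}$, let $1<p<\infty$, and let $w$ be a $p$-admissible weight.
Given a nonnegative Radon measure $\sigma$ on $\Omega$, possibly of infinite mass, we ask when the problem
\begin{equation}\label{eqn:pde}
\begin{cases}
-\Delta_{p,w}u=\sigma u^{q} & \text{in $\Omega$},\\
u=0 & \text{on $\partial\Omega$},
\end{cases}
\qquad 0<q<p-1,
\end{equation}
has a positive solution. We also ask when the trace inequality
\begin{equation}\label{eqn:trace}
\|f\|_{L^{s}(\Omega;\sigma)}\le C_{T}\|\nabla f\|_{L^{p}(w)},
\quad \forall f\in C_{c}^{\infty}(\Omega),
\end{equation}
holds. Here $0<s<\infty$ and $\Delta_{p,w}u=\mathrm{div}(w|\nabla u|^{p-2}\nabla u)$.
The classical theory of \eqref{eqn:pde} for $p=2$ can be found in \cite{BrO,BK,BO}.

When $\Omega=\R^{n}$ and $w=1$, these questions are answered with the help of the Wolff potential
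\[
\W_{1,p}\sigma(x)=\int_{0}^{\infty}\left(\frac{\sigma(B(x,r))}{r^{n-p}}\right)^{\frac{1}{p-1}}\frac{dr}{r}.
\]
Wolff's inequality \cite{HW} says that \eqref{eqn:trace} holds with $s=1$ exactly when $\int\W_{1,p}\sigma\,d\sigma$ is finite.
Cascante, Ortega and Verbitsky \cite{COV1,COV2} extended this criterion to other exponents $s<p$.
Together with the pointwise estimates of Kilpel\"ainen and Mal\'y \cite{KM}, these results underlie the theory of \eqref{eqn:pde} in $\R^{n}$; see \cite{CV1,CV2,V,PV}.

In a domain with boundary, $\W_{1,p}\sigma$ can be far too large.
Hara \cite{H1} therefore worked with the minimal solution $\w_{p,w}\sigma$ of $-\Delta_{p,w}u=\sigma$ in $\Omega$.
He showed that \eqref{eqn:pde}, and \eqref{eqn:trace} for $s<p$, are governed by the generalized energies $\int_{\Omega}(\w_{p,w}\sigma)^{\gamma}\,d\sigma$; see also \cite{H2}.
To evaluate these energies, one still has to solve a nonlinear boundary value problem.
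The criteria of Maz'ya \cite{M} and Maz'ya and Netrusov \cite{MN} are implicit in another way, since they involve the capacities relative to $\Omega$ of all compact sets.
The more explicit results known to us either concern special measures, such as Lebesgue measure \cite{M,MS}, or restrict the geometry of $\Omega$.
For recent work on boundary behavior under a capacity density condition or in uniform domains, see \cite{H3,H4}.

In this paper we give a formula for the generalized energies that is valid in every bounded domain.
The complement of $\Omega$ enters the formula only through the integrand of the Wiener criterion,
\[
\theta(x,r):=\left(\frac{r^{p}\,\capacity_{p,w}\bigl(\overline{B}(x,r)\setminus\Omega,\,B(x,2r)\bigr)}{w(B(x,r))}\right)^{\frac{1}{p-1}}.
\]

\begin{definition}\label{def:potential}
For $r>0$ and $x\in\Omega$, put
\[
\Omega_{r}:=\left\{y\in\Omega\colon\int_{0}^{r}\theta(y,t)\,\frac{dt}{t}<1\right\},
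\qquad
\rho(x):=\sup\{r>0\colon x\in\Omega_{r}\}.
\]
The \emph{Wolff potential of $\sigma$ relative to $\Omega$} is
\[
\W_{\Omega}\sigma(x):=\int_{0}^{\rho(x)}\left(\frac{r^{p}\,\sigma(B(x,r)\cap\Omega_{r})}{w(B(x,r))}\right)^{\frac{1}{p-1}}\frac{dr}{r}.
\]
\end{definition}

Thus two points interact at scale $r$ only if neither has accumulated a unit of Wiener integral below that scale.
If $\Omega=\R^{n}$, then $\W_{\Omega}\sigma$ is the usual weighted Wolff potential.
If the complement of $\Omega$ satisfies the capacity density condition, then $\rho$ is comparable to $\delta:=\dist(\cdot,\R^{n}\setminus\Omega)$.
In general $\rho\ge\delta$, and $\rho/\delta$ may be unbounded.

Below, $\M_{0}^{+}(\Omega)$ is the class of nonnegative Radon measures that vanish on sets of zero $(p,w)$-capacity.
The constants implicit in $\approx$ depend only on $n$, $p$, the admissibility constants of $w$ and the exponents in the statement.
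They do not depend on $\Omega$ or $\sigma$, and both sides may be infinite.

\begin{theorem}\label{thm:wolff}
Let $\Omega\subset\R^{n}$ be a bounded domain and let $\sigma\in\M_{0}^{+}(\Omega)$.
Then, for every $0<\gamma<\infty$,
\[
\int_{\Omega}(\w_{p,w}\sigma)^{\gamma}\,d\sigma\approx\int_{\Omega}(\W_{\Omega}\sigma)^{\gamma}\,d\sigma .
\]
\end{theorem}

Combined with \cite{H1}, this gives explicit existence criteria.

\begin{theorem}\label{thm:pde}
Let $\Omega\subset\R^{n}$ be a bounded domain, $0<q<p-1$ and $\sigma\in\M_{0}^{+}(\Omega)\setminus\{0\}$.
For $0<\gamma<\infty$, put
\[
J_{\gamma}:=\int_{\Omega}(\W_{\Omega}\sigma)^{\frac{(\gamma+q)(p-1)}{p-1-q}}\,d\sigma .
\]
\begin{enumerate}[label=(\roman*)]
\item
The equation $-\Delta_{p,w}u=\sigma u^{q}$ has a positive $(p,w)$-superharmonic solution in $L^{\gamma+q}(\sigma)$ if and only if $J_{\gamma}<\infty$.
In that case the minimal positive solution satisfies $\int_{\Omega}u^{\gamma+q}\,d\sigma\approx J_{\gamma}$.
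\item
Problem \eqref{eqn:pde} has a positive weak solution $u\in H_{0}^{1,p}(\Omega;w)$ if and only if $J_{1}<\infty$.
In that case $\|\nabla u\|_{L^{p}(w)}^{p}\approx J_{1}$.
\end{enumerate}
\end{theorem}

Both theorems follow from the next one, in which $\Omega$ need not be bounded or connected.

\begin{theorem}\label{thm:trace}
Let $\Omega\subset\R^{n}$ be open, let $\sigma$ be a nonnegative Radon measure on $\Omega$, and let $C_{T}$ be the best constant in \eqref{eqn:trace}.
\begin{enumerate}[label=(\roman*)]
\item\label{item:upper}
If $0<s<p$, then
\[
C_{T}^{\frac{sp}{p-s}}\approx\int_{\Omega}(\W_{\Omega}\sigma)^{\frac{s(p-1)}{p-s}}\,d\sigma .
\]
\item\label{item:lower}
If $p\le s<\infty$, then $C_{T}\approx\sup_{B}C_{B}$.
Here $B$ runs over all balls in $\R^{n}$ and, if $B$ has radius $r$, $C_{B}$ is the best constant in
\[
\|f\|_{L^{s}(B\cap\Omega_{r};\sigma)}\le C_{B}\|\nabla f\|_{L^{p}(w)},\quad\forall f\in C_{c}^{\infty}(2B).
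\]
\end{enumerate}
\end{theorem}

The test functions in \ref{item:lower} satisfy no condition on $\partial\Omega$.
Hence the criteria known in $\R^{n}$ \cite{Ad,KS,MV} can be applied to $C_{B}$.
For example, if $w=1$, $p<n$ and $s>p$, then \eqref{eqn:trace} is equivalent to $\sigma(B(x,r)\cap\Omega_{r})\le Cr^{s(n-p)/p}$ (Corollary \ref{cor:adams}).

Our last result concerns the Hardy inequality
\begin{equation}\label{eqn:hardy}
\int_{\Omega}\frac{|f|^{p}}{\delta^{p}}\,dw\le C_{H}\int_{\Omega}|\nabla f|^{p}\,dw,\quad\forall f\in C_{c}^{\infty}(\Omega).
\end{equation}
For $w=1$, it holds if the complement of $\Omega$ is uniformly thick (Ancona \cite{An}, Lewis \cite{Le}, Wannebo \cite{Wa}), and this condition is necessary when $p=n$.
It also holds if the complement is uniformly thin (Aikawa \cite{Ai}, Koskela and Zhong \cite{KoZ}), and in some mixed situations \cite{Lk}.
The general characterizations in \cite{M,LS} test the relative capacity on arbitrary compact sets or unions of Whitney balls.
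To our knowledge, no characterization by a condition on single balls was known for $1<p<n$, even when $p=2$ and $w=1$.

\begin{theorem}\label{thm:hardy}
An open set $\Omega\subsetneq\R^{n}$ satisfies \eqref{eqn:hardy} if and only if there is a constant $A$ such that
\begin{equation}\label{eqn:hardy_cond}
\int_{B(x,r)\cap\Omega_{r}}\frac{dw}{\delta^{p}}\le A\,\frac{w(B(x,r))}{r^{p}},\quad\forall x\in\R^{n},\ \forall r>0 .
\end{equation}
Each of $C_{H}$ and $A$ can be bounded in terms of the other, $n$, $p$ and the admissibility constants of $w$.
\end{theorem}

If the complement is uniformly thick, then $\delta\ge cr$ on $\Omega_{r}$ and \eqref{eqn:hardy_cond} is immediate.
If it has zero capacity, then $\Omega_{r}=\Omega$ and \eqref{eqn:hardy_cond} is Aikawa's condition.

\begin{remark}
Theorem \ref{thm:wolff} is an integral statement, and its range is sharp.
It fails for $\gamma=\infty$, and there is no pointwise bound $\w_{p,w}\sigma\le C\,\W_{\Omega}\sigma$ (Remark \ref{rem:sharp}).
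We do not characterize the existence of solutions to \eqref{eqn:pde} that lie in none of the spaces $L^{\gamma+q}(\sigma)$, $\gamma>0$.
\end{remark}

The main step is Theorem \ref{thm:domination}.
It shows that, as far as their size is concerned, functions vanishing outside $\Omega$ are equivalent to nonnegative dyadic sums in which a cube $Q$ contributes only at points whose Wiener sum up to $Q$ is bounded.
Its two halves rest on two Hardy-type inequalities on the dyadic tree, both derived from the recursion for the capacity of the complement.

Several of the tools are borrowed.
Dyadic models and summation by parts along chains of cubes come from \cite{HW,COV2}.
The recursion for tree capacities is standard (see \cite{ARSW}), and telescoping arguments of Bellman type on trees appear in \cite{AHMV}.
Section \ref{sec:dyadic} uses Maz'ya's truncation method \cite{M}, maximal function estimates as in \cite{Haj}, and the construction of test functions from path integrals as in \cite{HK}.

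\subsection*{Organization of the paper}
Section \ref{sec:preliminaries} fixes the setting and states the results we quote.
Section \ref{sec:dyadic} converts Sobolev functions into dyadic sums and back.
Section \ref{sec:capacity} studies the dyadic capacity of the complement.
Theorem \ref{thm:trace} is proved in Section \ref{sec:trace}.
The applications to quasilinear equations and to the Hardy inequality occupy Sections \ref{sec:pde} and \ref{sec:hardy}.

\subsection*{Notation}
\begin{itemize}
\item $E:=\R^{n}\setminus\Omega$ and $p':=p/(p-1)$.
\item $\Lip_{c}(G):=$ the Lipschitz functions on $\R^{n}$ with compact support in $G$.
\item $dw:=w\,dx$, $\|\cdot\|_{p}:=\|\cdot\|_{L^{p}(w)}$ and $\langle f\rangle_{A}:=\fint_{A}f\,dw$.
\item $\one_{A}:=$ the indicator function of $A$.
\end{itemize}
Balls are open, and $2B$ is the ball concentric with $B$ of twice the radius.
The letters $c$ and $C$ stand for positive constants that are independent of $\Omega$ and $\sigma$.

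\section{Preliminaries}\label{sec:preliminaries}

A function $w\in L^{1}_{\mathrm{loc}}(\R^{n})$, positive a.e., is \emph{$p$-admissible} if there are constants $C_{D}$, $C_{P}$ and $\lambda\ge1$ such that $w(2B)\le C_{D}w(B)$ and
\begin{equation}\label{eqn:poincare}
\fint_{B}|f-\langle f\rangle_{B}|\,dw\le C_{P}\,\diam(B)\left(\fint_{\lambda B}|\nabla f|^{p}\,dw\right)^{\frac1p}
\end{equation}
for all balls $B$ and all smooth $f$.
We call $n,p,C_{D},C_{P},\lambda$ the \emph{data}.
By the theorem of Keith and Zhong \cite{KZ}, \eqref{eqn:poincare} remains true with some $p_{0}\in(1,p)$ in place of $p$.
The exponent $p_{0}$ and the new constants depend only on the data.

For a compact subset $K$ of an open set $G$,
\[
\capacity_{p,w}(K,G):=\inf\{\|\nabla f\|_{p}^{p}\colon f\in C_{c}^{\infty}(G),\ f\ge1\text{ on }K\}.
\]
By mollification, Lipschitz functions may replace smooth ones here, in \eqref{eqn:trace} and in \eqref{eqn:poincare}.
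The function $\theta$ is upper semicontinuous, is bounded in terms of the data, and vanishes for $r<\delta(x)$.
Consequently $\Omega_{r}=\{\rho>r\}$ is open, and it decreases as $r$ increases.

We refer to \cite{HKM} for $(p,w)$-superharmonic functions and their Riesz measures.
Let $\Omega$ be a bounded domain and $\sigma\in\M_{0}^{+}(\Omega)$.
Following \cite{H1}, $\w_{p,w}\sigma$ is the supremum of all bounded $(p,w)$-superharmonic functions in $H_{0}^{1,p}(\Omega;w)$ whose Riesz measure is finite and at most $\sigma$.
Unless it is identically infinite, it is the minimal nonnegative $(p,w)$-superharmonic solution of $-\Delta_{p,w}u=\sigma$.
The following results are used only in Section \ref{sec:pde}.

\begin{theorem}[{\cite[Theorems 1.1--1.3]{H1}}]\label{thm:hara}
Let $\Omega$ be a bounded domain and $\sigma\in\M_{0}^{+}(\Omega)\setminus\{0\}$.
\begin{enumerate}[label=(\roman*)]
\item
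If $0<s<p$, then $C_{T}^{sp/(p-s)}\approx\int_{\Omega}(\w_{p,w}\sigma)^{s(p-1)/(p-s)}\,d\sigma$.
\item
Let $0<q<p-1$, $0<\gamma<\infty$ and $I_{\gamma}:=\int_{\Omega}(\w_{p,w}\sigma)^{(\gamma+q)(p-1)/(p-1-q)}\,d\sigma$.
A positive $(p,w)$-superharmonic solution of $-\Delta_{p,w}u=\sigma u^{q}$ exists in $L^{\gamma+q}(\sigma)$ if and only if $I_{\gamma}<\infty$.
There is then a minimal one, and it satisfies $\int_{\Omega}u^{\gamma+q}\,d\sigma\approx I_{\gamma}$.
\item
Problem \eqref{eqn:pde} has a positive weak solution in $H_{0}^{1,p}(\Omega;w)$ if and only if $I_{1}<\infty$.
This solution is unique, and $\|\nabla u\|_{p}^{p}\approx I_{1}$.
\end{enumerate}
\end{theorem}

We turn to dyadic notation.
For each $t\in\{0,1/3\}^{n}$, the cubes $2^{-j}([0,1)^{n}+m+(-1)^{j}t)$, $j\in\Z$, $m\in\Z^{n}$, form a dyadic grid.
Every ball of radius $r$ lies in a cube $Q$ of one of these $2^{n}$ grids with side length $2r\le\ell(Q)\le12r$.
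Unless stated otherwise, all cubes belong to one fixed grid $\D$, and no constant depends on which grid it is.
Let $\widehat Q$ be the parent of $Q$ and $\mathrm{ch}(Q)$ the set of its children.
Let $\Nb(Q)$ be the set of the $3^{n}$ cubes of side $\ell(Q)$ whose closures meet $\overline Q$.

A \emph{sequence} is a function $\phi\colon\D\to[0,\infty)$. We put
\[
\kappa_{Q}:=\frac{w(Q)}{\ell(Q)^{p}},\qquad
\|\phi\|:=\Bigl(\sum_{Q}\phi_{Q}^{p}\kappa_{Q}\Bigr)^{\frac1p},\qquad
S_{r}\phi(x):=\sum_{Q\ni x,\ \ell(Q)\le r}\phi_{Q}.
\]
Define $\bar\phi_{Q}:=\sum_{P\in\Nb(Q)}\phi_{P}$.
For $m\ge1$, let $\phi^{(m)}_{Q}$ be the value of $\phi$ at the $m$-th ancestor of $Q$. Then
\begin{equation}\label{eqn:shift}
\|\bar\phi\|\le C\|\phi\|,\qquad\|\phi^{(m)}\|=2^{m}\|\phi\|,\qquad S_{r}\phi^{(m)}=S_{2^{m}r}\phi,
\end{equation}
where the first inequality uses doubling.
By Jensen's inequality, the subcubes of $P$ of side $2^{-j}\ell(P)$ contribute at most $2^{-j}\|\phi\|\kappa_{P}^{-1/p}$ to the mean of $S_{\ell(P)}\phi$ over $P$. Hence
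\begin{equation}\label{eqn:mean}
\fint_{P}S_{\ell(P)}\phi\,dw\le2\|\phi\|\,\kappa_{P}^{-1/p}.
\end{equation}

\section{Sobolev functions and dyadic sums}\label{sec:dyadic}

For a sequence $\phi$ and $x,y\in\R^{n}$, write
\[
D_{\phi}(x,y):=S_{|x-y|}\phi(x)+S_{|x-y|}\phi(y).
\]

\begin{lemma}\label{lem:to_sequence}
For every $f\in\Lip_{c}(\R^{n})$ there is a sequence $\phi$ such that $\|\phi\|\le C\|\nabla f\|_{p}$ and
\[
|f(x)|\le D_{\phi}(x,y)\quad\text{whenever }f(y)=0 .
\]
\end{lemma}

\begin{proof}
We first construct $\phi$ with $\|\phi\|\le C\|\nabla f\|_{p}$ such that
\begin{equation}\label{eqn:one_level}
D_{\phi}(x,y)\ge1\quad\text{whenever }f(x)=1\text{ and }f(y)=0 .
\end{equation}
We may assume that $f\not\equiv0$.
Let $g=(M|\nabla f|^{p_{0}})^{1/p_{0}}$, where $M$ is the uncentered maximal operator with respect to $w$.
Then $\|g\|_{p}\le C\|\nabla f\|_{p}$.
The numbers $g_{Q}:=\inf_{Q}g$ are positive and finite, and $g_{Q}\ge g_{\widehat Q}$.

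Let $f(x)=1$ and $f(y)=0$.
Let $Q_{x}\ni x$ and $Q_{y}\ni y$ be the cubes of side $\ell\in(|x-y|/2,|x-y|]$.
The Poincar\'e inequality with exponent $p_{0}$ gives $|\langle f\rangle_{Q'}-\langle f\rangle_{Q}|\le C\ell(Q)g_{Q}$ for $Q'\in\mathrm{ch}(Q)$.
It also gives $|\langle f\rangle_{Q_{x}}-\langle f\rangle_{Q_{y}}|\le C\ell g_{Q_{x}}$.
Since $f$ is continuous, telescoping yields
\begin{equation}\label{eqn:telescope}
1\le C_{1}\sum_{x\in Q\subset Q_{x}}\ell(Q)g_{Q}+C_{1}\sum_{y\in Q\subset Q_{y}}\ell(Q)g_{Q}.
\end{equation}

Define $j(Q)\in\Z$ by $2^{j(Q)}<g_{Q}\le2^{j(Q)+1}$.
Put $\phi'_{Q}=\ell(Q)g_{Q}$ if $j(Q)>j(\widehat Q)$, and $\phi'_{Q}=0$ otherwise.
The cubes with $j(Q)=j>j(\widehat Q)$ are pairwise disjoint and lie in $\{g>2^{j}\}$. Therefore
\[
\|\phi'\|^{p}\le\sum_{j}2^{(j+1)p}\,w(\{g>2^{j}\})\le C\|g\|_{p}^{p}.
\]
Split each chain in \eqref{eqn:telescope} into maximal blocks on which $j(Q)$ is constant.
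A block with largest cube $P$ contributes at most $4\ell(P)g_{P}$. Hence
\begin{equation}\label{eqn:blocks}
1\le4C_{1}\bigl(\ell g_{Q_{x}}+\ell g_{Q_{y}}+D_{\phi'}(x,y)\bigr).
\end{equation}

Let $\epsilon=1/(16C_{1})$.
Put $\phi''_{Q}=1$ if $\ell(Q)g_{Q}>\epsilon$, and $\phi''_{Q}=0$ otherwise.
If $z\in Q$ and $\phi''_{Q}=1$, then $\ell(Q)>\epsilon/g(z)$. Thus
\[
\|\phi''\|^{p}=\int\sum_{Q\ni z}\phi''_{Q}\,\ell(Q)^{-p}\,dw(z)\le C\|g\|_{p}^{p}.
\]
If $\phi''$ equals $1$ at $Q_{x}$ or at $Q_{y}$, then $D_{\phi''}(x,y)\ge1$.
Otherwise \eqref{eqn:blocks} gives $8C_{1}D_{\phi'}(x,y)\ge1$.
So $\phi=8C_{1}\phi'+\phi''$ satisfies \eqref{eqn:one_level}.

To finish, apply this construction to $f_{k}=\min\{1,(2^{-k}|f|-1)_{+}\}$, $k\in\Z$, and call the resulting sequences $\phi^{k}$.
Let $\phi=\sup_{k}2^{k+2}\phi^{k}$. Then
\[
\|\phi\|^{p}\le C\sum_{k}2^{kp}\|\nabla f_{k}\|_{p}^{p}\le C\|\nabla f\|_{p}^{p}.
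\]
If $2^{k+1}\le|f(x)|<2^{k+2}$ and $f(y)=0$, then $f_{k}(x)=1$ and $f_{k}(y)=0$.
It follows that $D_{\phi}(x,y)\ge2^{k+2}>|f(x)|$.
\end{proof}

\begin{lemma}\label{lem:to_function}
Let $G$ be a nonempty bounded open set and let $\|\phi\|<\infty$.
There are functions $0\le f_{1}\le f_{2}\le\cdots$ in $\Lip_{c}(G)$ such that $\|\nabla f_{N}\|_{p}\le C\|\phi\|$ and
\[
\lim_{N\to\infty}f_{N}(x)\ge\inf_{y\in\partial G}D_{\phi}(x,y),\quad\forall x\in G .
\]
\end{lemma}

\begin{proof}
Let $\D_{N}$ be finite families increasing to $\D$, and put
\[
g_{N}=\max_{Q\in\D_{N}}\frac{\phi_{Q}}{\ell(Q)}\one_{3\overline Q}.
\]
This function is bounded and upper semicontinuous, and $\|g_{N}\|_{p}\le C\|\phi\|$ by doubling.
Let $h_{N}(x)$ be the infimum of the line integrals of $g_{N}$ over polygonal paths from $x$ to $\partial G$.
Then $h_{N}$ is Lipschitz, vanishes on $\partial G$, increases with $N$, and satisfies $|\nabla h_{N}|\le g_{N}$ a.e.

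Fix $x\in G$.
Choose paths $\Gamma_{N}$ from $x$ to points $y_{N}\in\partial G$ along which the integral of $g_{N}$ is at most $h_{N}(x)+1/N$.
Along a subsequence, $y_{N}\to y\in\partial G$.
Fix $\epsilon>0$ and consider the dyadic lengths $\ell\in[\epsilon,|x-y|]$.
To the cubes of side $\ell$ containing $x$ and $y$ we attach, respectively, the annuli
\[
\{z\colon\ell/8<|z-x|<\ell/4\}\quad\text{and}\quad\{z\colon\ell/8<|z-y_{N}|<\ell/4\}.
\]
For large $N$, all these annuli are pairwise disjoint.
Moreover, each of these cubes $Q$ belongs to $\D_{N}$, and its annulus lies in $3\overline Q$.
The path $\Gamma_{N}$ crosses every annulus, and the crossing contributes at least $\phi_{Q}/8$ to the integral.
Letting $N\to\infty$ and then $\epsilon\to0$, we obtain $\lim_{N}h_{N}(x)\ge D_{\phi}(x,y)/8$.
The functions $f_{N}=8(h_{N}-1/N)_{+}\one_{G}$ have the required properties.
\end{proof}

\begin{corollary}\label{cor:local}
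Let $B$ be a ball of radius $r$.
\begin{enumerate}[label=(\roman*)]
\item\label{item:local1}
For $f\in\Lip_{c}(2B)$ and $0<\epsilon\le1$, there is a sequence $\phi$ with $|f|\le S_{\epsilon r}\phi$ and $\|\phi\|\le C(\epsilon)\|\nabla f\|_{p}$.
\item\label{item:local2}
If $\|\phi\|<\infty$, there are $0\le f_{1}\le f_{2}\le\cdots$ in $\Lip_{c}(2B)$ with $\|\nabla f_{N}\|_{p}\le C\|\phi\|$ and $\lim_{N}f_{N}\ge S_{r}\phi$ on $\overline B$.
\end{enumerate}
\end{corollary}

\begin{proof}
\ref{item:local1}
Take a cube $P$ of side $\ell\in(\epsilon r/2,\epsilon r]$ that is disjoint from $2B$ and within distance $Cr$ of it.
By Lemma \ref{lem:to_sequence} and \eqref{eqn:shift}, there is $\phi$ with $\|\phi\|\le C(\epsilon)\|\nabla f\|_{p}$ and
\[
|f(x)|\le S_{\ell}\phi(x)+S_{\ell}\phi(y),\quad x\in2B,\ y\in P.
\]
Averaging in $y$ and using \eqref{eqn:mean}, we get $|f(x)|\le S_{\ell}\phi(x)+2\|\phi\|\kappa_{P}^{-1/p}$.
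Now add $2\|\phi\|\kappa_{P}^{-1/p}$ to $\phi_{Q}$ for each cube $Q$ of side $\ell$ that meets $2B$.
There are at most $C(\epsilon)$ such cubes, and $\kappa_{Q}\le C(\epsilon)\kappa_{P}$ for each of them.

\ref{item:local2}
This is Lemma \ref{lem:to_function} with $G=2B$, because $\dist(\overline B,\partial G)=r$.
\end{proof}

\section{Dyadic capacity of the complement}\label{sec:capacity}

Call a sequence $\phi$ \emph{admissible for $Q$} if it is supported on subcubes of $Q$ (including $Q$ itself) and $S_{\ell(Q)}\phi\ge1$ at every point of $E\cap Q$. Define
\[
c_{Q}:=\inf\{\|\phi\|^{p}\colon\phi\text{ is admissible for }Q\},\qquad
\theta_{Q}:=\left(\frac{c_{Q}}{\kappa_{Q}}\right)^{\frac{1}{p-1}}.
\]
Clearly $c_{Q}\le\kappa_{Q}$, and $c_{Q}=0$ if $E\cap Q=\emptyset$.
The dyadic Wiener sums and their sublevel sets are
\[
\Theta_{Q}(x):=\sum_{x\in P\subset Q}\bar\theta_{P}\quad(x\in Q),\qquad
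Q^{\tau}:=\{x\in Q\cap\Omega\colon\Theta_{Q}(x)\le\tau\}\quad(\tau>0).
\]
For $x\in\Omega$, the sum $\Theta_{Q}(x)$ has finitely many nonzero terms, and it vanishes when $Q$ is small.

\begin{lemma}\label{lem:recursion}
For every cube $Q$,
\begin{equation}\label{eqn:recursion}
c_{Q}=(1-\theta_{Q})^{p-1}\sum_{Q'\in\mathrm{ch}(Q)}c_{Q'},\qquad1-\theta_{Q}\ge(1+2^{p'})^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $c'=\sum_{Q'\in\mathrm{ch}(Q)}c_{Q'}$.
Optimizing first over the sequences with a given value $t=\phi_{Q}$, we find that
\[
c_{Q}=\min_{0\le t\le1}\bigl(t^{p}\kappa_{Q}+(1-t)^{p}c'\bigr).
\]
The minimizer satisfies $t^{p-1}\kappa_{Q}=(1-t)^{p-1}c'$, and the minimum equals this common value.
Hence the minimizer is $\theta_{Q}$, which proves the identity.
Since $c'\le\sum_{Q'}\kappa_{Q'}=2^{p}\kappa_{Q}$, we also have $\theta_{Q}/(1-\theta_{Q})\le2^{p'}$.
\end{proof}

\begin{lemma}\label{lem:comparison}
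There are $\tau_{1},\tau_{2}>0$, depending only on the data, such that for every cube $Q$,
\begin{equation}\label{eqn:comparison}
Q^{\tau_{1}}\subset\Omega_{\ell(Q)}\quad\text{and}\quad Q\cap\Omega_{\ell(Q)/12}\subset Q^{\tau_{2}}.
\end{equation}
If $\Omega$ is bounded and $\tau>0$, then $Q^{\tau}$ is empty whenever $\ell(Q)$ is large enough.
\end{lemma}

\begin{proof}
Let $x\in Q$ and $\ell=\ell(Q)$.
Suppose first that $\ell/2<t\le\ell$.
The cubes of $\Nb(Q)$ cover $\overline B(x,t)$.
Let $\phi$ be a sum of admissible sequences, one for each of these cubes.
Then $S_{t}\phi^{(1)}\ge1$ on the compact set $E\cap\overline B(x,t)$.
The functions $f_{N}$ given by Corollary \ref{cor:local}\ref{item:local2} for $\phi^{(1)}$ exceed $1/2$ on this set when $N$ is large.
Therefore
\[
\capacity_{p,w}(E\cap\overline B(x,t),B(x,2t))\le C\sum_{P\in\Nb(Q)}c_{P},
\]
and so $\theta(x,t)\le C\bar\theta_{Q}$.

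Suppose next that $2\sqrt n\,\ell\le t\le4\sqrt n\,\ell$ and $P\in\Nb(Q)$, so that $P\subset\overline B(x,t)$.
Let $f\in C_{c}^{\infty}(B(x,2t))$ satisfy $f\ge1$ on $E\cap\overline B(x,t)$.
Apply Corollary \ref{cor:local}\ref{item:local1} with $\epsilon=1/(4\sqrt n)$.
The restriction of the resulting sequence to the subcubes of $P$ is admissible for $P$.
Hence $c_{P}\le C\|\nabla f\|_{p}^{p}$, and so $\bar\theta_{Q}\le C\theta(x,t)$.

Summing both estimates over the subcubes of $Q$ that contain $x$, we obtain
\[
c\int_{0}^{\ell}\theta(x,t)\,\frac{dt}{t}\le\Theta_{Q}(x)\le C\int_{0}^{4\sqrt n\,\ell}\theta(x,t)\,\frac{dt}{t}.
\]
Since $\theta$ is bounded, \eqref{eqn:comparison} follows.

Finally, if $\ell(Q)>\diam(\Omega)$, then some $P\in\Nb(Q)$ lies in $E$.
By \eqref{eqn:mean}, $c_{P}\ge2^{-p}\kappa_{P}$, so $\bar\theta_{Q}\ge2^{-p'}$.
This proves the last assertion.
\end{proof}

The next two lemmas are the Hardy-type inequalities mentioned in the introduction.
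The first sums from $E$ up to a cube, and the second sums from large cubes down towards $E$.
In both we use the identities $c_{Q}=\kappa_{Q}\theta_{Q}^{p-1}$ and $c_{Q}\theta_{Q}=\kappa_{Q}\theta_{Q}^{p}$.

\begin{lemma}\label{lem:hardy_up}
Let $\|\phi\|<\infty$.
Put $b_{Q}=\inf_{E\cap Q}S_{\ell(Q)}\phi$ if $c_{Q}>0$, and $b_{Q}=0$ otherwise.
Then the sequence $\psi_{Q}=\theta_{Q}b_{Q}$ satisfies $\|\psi\|\le C(p)\|\phi\|$.
\end{lemma}

\begin{proof}
By the definition of $c_{Q}$, we have $c_{Q}b_{Q}^{p}\le\sum_{P\subset Q}\phi_{P}^{p}\kappa_{P}$.
In particular $b_{Q}<\infty$, and
\begin{equation}\label{eqn:generation}
\sum_{\ell(Q)=2^{j}}\kappa_{Q}\psi_{Q}^{p}\le\sum_{\ell(Q)=2^{j}}c_{Q}b_{Q}^{p}\le\|\phi\|^{p},\quad\forall j\in\Z .
\end{equation}
If $Q'\in\mathrm{ch}(Q)$ and $c_{Q'}>0$, then $b_{Q'}\ge(b_{Q}-\phi_{Q})_{+}$.
The tangent line to $t\mapsto t_{+}^{p}$ at $(1-\theta_{Q})b_{Q}$ gives
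\[
(b_{Q}-\phi_{Q})_{+}^{p}\ge(1-\theta_{Q})^{p-1}b_{Q}^{p-1}\bigl((1-\theta_{Q})b_{Q}+p(\psi_{Q}-\phi_{Q})\bigr).
\]
Multiply by $\sum_{Q'}c_{Q'}$ and use \eqref{eqn:recursion} and Young's inequality. The result is
\[
\begin{split}
\sum_{Q'\in\mathrm{ch}(Q)}c_{Q'}b_{Q'}^{p}-c_{Q}b_{Q}^{p}
&\ge\kappa_{Q}\bigl((p-1)\psi_{Q}^{p}-p\psi_{Q}^{p-1}\phi_{Q}\bigr)\\
&\ge\frac{p-1}{2}\kappa_{Q}\psi_{Q}^{p}-C\kappa_{Q}\phi_{Q}^{p}.
\end{split}
\]
Sum over all $Q$ with $2^{-m}\le\ell(Q)\le2^{m}$.
By \eqref{eqn:generation}, all the series converge and the left-hand side telescopes to at most $\|\phi\|^{p}$.
Let $m\to\infty$.
\end{proof}

\begin{lemma}\label{lem:hardy_down}
Let $\phi$ be a finitely supported sequence, and define
\[
H_{Q}:=\sum_{P\supset Q}\phi_{P}\prod_{Q\subsetneq R\subset P}(1-\theta_{R}).
\]
For every $N\in\Z$ there is a sequence $\psi$ with $\|\psi\|\le C(p)\|\phi\|$ such that
\[
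S_{\ell(Q)}\psi\ge H_{Q}\quad\text{on }E\cap Q\quad\text{whenever }\ell(Q)\ge2^{-N}.
\]
\end{lemma}

\begin{proof}
We may assume that $\phi\ne0$.
Only finitely many cubes of side at least $2^{-N}$ have $H_{Q}\ne0$.
For $Q'\in\mathrm{ch}(Q)$ we have $H_{Q'}=(1-\theta_{Q})H_{Q}+\phi_{Q'}$.
By convexity,
\[
H_{Q'}^{p}\le(1-\theta_{Q})^{p}H_{Q}^{p}+pH_{Q'}^{p-1}\phi_{Q'}.
\]
Multiply by $c_{Q'}$, sum over the children and use \eqref{eqn:recursion}:
\[
\sum_{Q'\in\mathrm{ch}(Q)}c_{Q'}H_{Q'}^{p}
\le c_{Q}H_{Q}^{p}-\kappa_{Q}(\theta_{Q}H_{Q})^{p}
+p\sum_{Q'\in\mathrm{ch}(Q)}\kappa_{Q'}(\theta_{Q'}H_{Q'})^{p-1}\phi_{Q'}.
\]
Summing over all $Q$ with $\ell(Q)>2^{-N}$, we obtain
\[
Y:=\sum_{\ell(Q)=2^{-N}}c_{Q}H_{Q}^{p}+\sum_{\ell(Q)>2^{-N}}\kappa_{Q}(\theta_{Q}H_{Q})^{p}
\le p\sum_{\ell(Q)\ge2^{-N}}\kappa_{Q}(\theta_{Q}H_{Q})^{p-1}\phi_{Q}.
\]
Since $\kappa_{Q}\theta_{Q}^{p}\le c_{Q}$, H\"older's inequality bounds the right-hand side by $pY^{1/p'}\|\phi\|$.
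Thus $Y\le p^{p}\|\phi\|^{p}$.

Put $\psi_{Q}=\theta_{Q}H_{Q}$ if $\ell(Q)>2^{-N}$.
On the subcubes of each cube $Q$ of side $2^{-N}$, let $\psi$ be $H_{Q}$ times a sequence admissible for $Q$.
Choose these sequences so close to optimal that $\|\psi\|^{p}\le Y+\|\phi\|^{p}$.
The required lower bound holds for $\ell(Q)=2^{-N}$ by construction.
It follows for larger cubes by induction, because $\psi_{Q}+H_{Q'}\ge H_{Q}$ for $Q'\in\mathrm{ch}(Q)$.
\end{proof}

\section{Trace inequalities}\label{sec:trace}

For $\tau>0$, consider the positive linear operator
\[
T_{\tau}\phi:=\sum_{Q}\phi_{Q}\one_{Q^{\tau}}.
\]
In this section, constants may also depend on $\tau$ and $s$.

\begin{theorem}\label{thm:domination}
Let $0<\tau<\infty$.
\begin{enumerate}[label=(\roman*)]
\item\label{item:dom1}
For every $f\in\Lip_{c}(\Omega)$ there is a sequence $\phi$ with $|f|\le T_{\tau}\phi$ in $\Omega$ and $\|\phi\|\le C\|\nabla f\|_{p}$.
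\item\label{item:dom2}
Let $\Omega$ be bounded, $K\subset\Omega$ compact and $\phi$ finitely supported.
There are $0\le f_{1}\le f_{2}\le\cdots$ in $\Lip_{c}(\Omega)$ with $\|\nabla f_{N}\|_{p}\le C\|\phi\|$ and $\lim_{N}f_{N}\ge T_{\tau}\phi$ on $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
\ref{item:dom1}
Shrinking $\Omega$ can only increase the numbers $\theta_{Q}$, and hence can only decrease $T_{\tau}\phi$.
So we may assume that $\Omega$ is bounded.
By Lemma \ref{lem:to_sequence} and \eqref{eqn:shift}, there is $\phi$ with $\|\phi\|\le C\|\nabla f\|_{p}$ such that
\[
|f(x)|\le S_{\ell(Q)}\phi(x)+S_{\ell(Q)}\phi(y)
\]
whenever $x\in Q$, $P\in\Nb(Q)$ and $y\in E\cap P$.
Let $b$ and $\psi$ be as in Lemma \ref{lem:hardy_up}.
Taking the infimum over $y$ and multiplying by $\theta_{P}$, we get
\begin{equation}\label{eqn:weighted}
\theta_{P}|f(x)|\le\theta_{P}\,S_{\ell(Q)}\phi(x)+\psi_{P},\quad x\in Q,\ P\in\Nb(Q).
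\end{equation}

Fix $x\in\Omega$, and let $R$ be the smallest cube containing $x$ with $\Theta_{R}(x)>\tau$.
It exists by Lemma \ref{lem:comparison}.
Sum \eqref{eqn:weighted} over all $Q$ with $x\in Q\subset R$ and all $P\in\Nb(Q)$, and divide by $\Theta_{R}(x)$. This gives
\[
|f(x)|\le S_{\ell(R)}(\phi+\tau^{-1}\bar\psi)(x)=S_{\ell(R)/2}\Phi(x)=T_{\tau}\Phi(x),
\quad\text{where }\Phi=(\phi+\tau^{-1}\bar\psi)^{(1)}.
\]
Finally, $\|\Phi\|\le C\|\nabla f\|_{p}$ by Lemma \ref{lem:hardy_up} and \eqref{eqn:shift}.

\ref{item:dom2}
Apply Lemma \ref{lem:hardy_down} to $\bar\phi$, with $2^{-N}\le\dist(K,\partial\Omega)/2$, to obtain $H$ and $\psi$.
Let $x\in K$, $y\in\partial\Omega$ and $d=|x-y|$.
Let $P_{0}\ni y$ be the cube with $d/2<\ell(P_{0})\le d$.

Consider a cube $Q$ with $x\in Q^{\tau}$ and $\ell(Q)>d$.
The cube $P\ni y$ of the same size is a neighbor of $Q$, so $\phi_{Q}\le\bar\phi_{P}$.
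In the same way, each $R$ with $P_{0}\subsetneq R\subset P$ is a neighbor of the cube of its size that contains $x$.
Hence $\sum_{P_{0}\subsetneq R\subset P}\theta_{R}\le\Theta_{Q}(x)\le\tau$.
The lower bound in \eqref{eqn:recursion} gives $1-\theta_{R}\ge e^{-C\theta_{R}}$, and therefore
\[
\prod_{P_{0}\subsetneq R\subset P}(1-\theta_{R})\ge e^{-C\tau}.
\]
Summing over all such $Q$, we find that
\[
T_{\tau}\phi(x)\le S_{d}\phi(x)+e^{C\tau}H_{P_{0}}\le S_{d}\phi(x)+e^{C\tau}S_{d}\psi(y)\le D_{\Phi}(x,y),
\]
where $\Phi=\phi+e^{C\tau}\psi$.
It remains to apply Lemma \ref{lem:to_function} to $\Phi$ with $G=\Omega$.
\end{proof}

Part \ref{item:dom2} and monotone convergence give the following.

\begin{corollary}\label{cor:operator}
If $\Omega$ is bounded and \eqref{eqn:trace} holds, then $\|T_{\tau}\phi\|_{L^{s}(\sigma)}\le C\,C_{T}\|\phi\|$ for every sequence $\phi$.
\end{corollary}

Unlike the cubes $Q$, the sets $Q^{\tau}$ are not nested.
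We deal with this by cutting $\Omega$ into layers.

\begin{lemma}\label{lem:layers}
Let $\Omega$ be bounded and $\tau>0$.
There are a Borel partition $\{U_{k}\}_{k\in\Z}$ of $\Omega$ and families $\F_{k}$ of cubes with bounded side lengths that have the following properties, where $A_{k}:=U_{k-1}\cup U_{k}\cup U_{k+1}$.
\begin{enumerate}[label=(\alph*)]
\item\label{item:layer0}
Each cube belongs to at most two of the families.
\item\label{item:layer1}
If $Q^{\tau}$ meets $U_{k}$, then $Q\in\F_{k}$.
\item\label{item:layer2}
If $Q\in\F_{k}$, then $Q^{\tau}\subset Q\cap A_{k}\subset Q^{3\tau}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a dyadic length $\ell_{0}$ such that $Q^{\tau}=\emptyset$ for $\ell(Q)>\ell_{0}$.
For $x\in\Omega$ and $\ell(Q)\le\ell_{0}$, put
\[
\Lambda(x)=\sum_{P\ni x,\ \ell(P)\le\ell_{0}}\bar\theta_{P},\qquad
\Lambda(Q)=\sum_{P\supsetneq Q,\ \ell(P)\le\ell_{0}}\bar\theta_{P}.
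\]
Then $\Theta_{Q}(x)=\Lambda(x)-\Lambda(Q)$ for $x\in Q\cap\Omega$.
All three properties follow from this identity if we set
\[
\begin{split}
U_{k}&=\{x\in\Omega\colon k\tau\le\Lambda(x)<(k+1)\tau\},\\
\F_{k}&=\{Q\colon\ell(Q)\le\ell_{0},\ (k-1)\tau\le\Lambda(Q)<(k+1)\tau\}.\qedhere
\end{split}
\]
\end{proof}

The next estimate says that $\W_{\Omega}\sigma$ can take the place of the solution in Picone's inequality.

\begin{proposition}\label{prop:picone}
For every open set $\Omega$ and every nonnegative Radon measure $\sigma$ on $\Omega$,
\[
\int_{\Omega}\frac{|f|^{p}}{(\W_{\Omega}\sigma)^{p-1}}\,d\sigma\le C\|\nabla f\|_{p}^{p},\quad\forall f\in\Lip_{c}(\Omega).
\]
\end{proposition}

\begin{proof}
Restricting $\sigma$ to the support of $f$ can only increase the left-hand side, so we may assume that $\sigma$ is finite.
Put
\[
Q^{\circ}=\{x\in Q\cap\Omega\colon\rho(x)\ge2\sqrt n\,\ell(Q)\},\qquad
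a_{Q}=\bigl(\sigma(Q^{\circ})/\kappa_{Q}\bigr)^{\frac{1}{p-1}}.
\]
By \eqref{eqn:comparison}, $T_{\tau_{1}}\phi(x)\le S_{\rho(x)}\phi(x)$.
Theorem \ref{thm:domination}\ref{item:dom1} and \eqref{eqn:shift} therefore give $\phi$ with $|f|\le\sum_{Q}\phi_{Q}\one_{Q^{\circ}}$ and $\|\phi\|\le C\|\nabla f\|_{p}$.

If $x\in Q^{\circ}$ and $\sqrt n\,\ell(Q)<r<2\sqrt n\,\ell(Q)$, then $r<\rho(x)$ and $Q^{\circ}\subset B(x,r)\cap\Omega_{r}$.
Hence $\sum_{Q}a_{Q}\one_{Q^{\circ}}\le C\,\W_{\Omega}\sigma$.
By H\"older's inequality, at $\sigma$-a.e. point,
\[
\frac{|f|^{p}}{(\W_{\Omega}\sigma)^{p-1}}\le C\sum_{Q\colon a_{Q}>0}\phi_{Q}^{p}\,a_{Q}^{1-p}\,\one_{Q^{\circ}}.
\]
The integral of the right-hand side with respect to $\sigma$ is at most $C\|\phi\|^{p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
We first reduce to bounded sets.
Let $\Omega^{j}=\Omega\cap B(0,j)$.
The sets $(\Omega^{j})_{r}$ increase to $\Omega_{r}$, since the two Wiener integrands at $x$ agree up to the radius $r$ once $j>|x|+r$.
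Thus every quantity in the theorem is the increasing limit of the corresponding quantity for $\Omega^{j}$.
From now on, $\Omega$ is bounded.

\ref{item:upper}
Let $\gamma=s(p-1)/(p-s)$.
If $\int(\W_{\Omega}\sigma)^{\gamma}\,d\sigma<\infty$, then $0<\W_{\Omega}\sigma<\infty$ $\sigma$-a.e.
By H\"older's inequality,
\[
\int_{\Omega}|f|^{s}\,d\sigma\le\left(\int_{\Omega}\frac{|f|^{p}\,d\sigma}{(\W_{\Omega}\sigma)^{p-1}}\right)^{\frac sp}\left(\int_{\Omega}(\W_{\Omega}\sigma)^{\gamma}\,d\sigma\right)^{\frac{p-s}{p}}.
\]
So Proposition \ref{prop:picone} gives the upper bound for $C_{T}$.

For the converse, let $C_{T}<\infty$.
By monotone convergence, we may assume that $\sigma$ has compact support in $\Omega$.
Put $\tau=\tau_{2}$ and
\[
\W^{\D}\sigma:=\sum_{Q\in\D}\bigl(\sigma(Q^{\tau})/\kappa_{Q}\bigr)^{\frac{1}{p-1}}\one_{Q^{\tau}}.
\]
Let $x\in\Omega_{r}$, and let $Q\supset B(x,r)$ be a cube from one of the $2^{n}$ grids with $2r\le\ell(Q)\le12r$.
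By \eqref{eqn:comparison}, $B(x,r)\cap\Omega_{r}\subset Q^{\tau}$.
It follows that $\W_{\Omega}\sigma\le C\sum_{\D}\W^{\D}\sigma$, where the sum runs over the grids.
It is therefore enough to estimate $\W^{\D}\sigma$ for one grid.

Take $U_{k}$, $A_{k}$ and $\F_{k}$ from Lemma \ref{lem:layers}, and fix $N$.
Put $a_{Q}^{k}=(\sigma(Q\cap A_{k})/\kappa_{Q})^{1/(p-1)}$ if $Q\in\F_{k}$ and $\ell(Q)\ge2^{-N}$, and $a_{Q}^{k}=0$ otherwise. Let
\[
V_{k}=\sum_{Q}a_{Q}^{k}\one_{Q},\qquad V_{Q}^{k}=\sum_{P\supset Q}a_{P}^{k},\qquad
X_{N}=\sum_{k}\int_{A_{k}}V_{k}^{\gamma}\,d\sigma .
\]
Only finitely many $a_{Q}^{k}$ are nonzero, so $X_{N}<\infty$.
By \ref{item:layer1}, \ref{item:layer2} and monotone convergence,
\begin{equation}\label{eqn:reduction}
\int_{\Omega}(\W^{\D}\sigma)^{\gamma}\,d\sigma\le\lim_{N\to\infty}X_{N}.
\end{equation}
The cubes containing a point $x$ form a chain, and the $V_{Q}^{k}$ are the partial sums of $V_{k}(x)$ along this chain.
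Hence, for every $\beta>0$, the mean value theorem gives
\begin{equation}\label{eqn:parts}
\min\{1,\beta^{-1}\}V_{k}^{\beta}\le\sum_{Q}a_{Q}^{k}(V_{Q}^{k})^{\beta-1}\one_{Q}\le\max\{1,\beta^{-1}\}V_{k}^{\beta}.
\end{equation}
Here and below, terms with $a_{Q}^{k}=0$ are taken to be zero.

Define $\phi_{Q}^{k}=a_{Q}^{k}(V_{Q}^{k})^{\gamma/s-1}$ and $\phi=\sup_{k}\phi^{k}$.
Note that $p(\gamma/s-1)=\gamma-1$ and $\kappa_{Q}(a_{Q}^{k})^{p}=a_{Q}^{k}\,\sigma(Q\cap A_{k})$.
Thus \eqref{eqn:parts} with $\beta=\gamma$ yields
\[
\|\phi\|^{p}\le\sum_{k}\int_{A_{k}}\sum_{Q}a_{Q}^{k}(V_{Q}^{k})^{\gamma-1}\one_{Q}\,d\sigma\le CX_{N}.
\]
On the other hand, \ref{item:layer2} and \eqref{eqn:parts} with $\beta=\gamma/s$ show that $T_{3\tau}\phi\ge cV_{k}^{\gamma/s}$ on $A_{k}$.
Each point of $\Omega$ lies in three of the sets $A_{k}$. By Corollary \ref{cor:operator},
\[
X_{N}\le C\int_{\Omega}(T_{3\tau}\phi)^{s}\,d\sigma\le C\,C_{T}^{s}X_{N}^{s/p}.
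\]
Hence $X_{N}\le C\,C_{T}^{sp/(p-s)}$, and \eqref{eqn:reduction} completes the proof of \ref{item:upper}.

\ref{item:lower}
Let $B$ have radius $r$ and let $f\in C_{c}^{\infty}(2B)$.
Corollary \ref{cor:local}\ref{item:local1} gives $\phi$ with $|f|\le S_{r}\phi$ and $\|\phi\|\le C\|\nabla f\|_{p}$.
By \eqref{eqn:comparison}, $S_{r}\phi\le T_{\tau_{2}}\phi$ on $\Omega_{r}$.
So $C_{B}\le C\,C_{T}$ by Corollary \ref{cor:operator}.

Conversely, suppose that $C_{*}:=\sup_{B}C_{B}<\infty$.
Testing with cutoff functions shows that $\sigma(B\cap\Omega_{r})<\infty$ for every ball $B$ of radius $r$.
Hence the inequality defining $C_{B}$ extends to $\Lip_{c}(2B)$.
Let $f\in C_{c}^{\infty}(\Omega)$, and apply Theorem \ref{thm:domination}\ref{item:dom1} and Lemma \ref{lem:layers} with $\tau=\tau_{1}/3$.

For each maximal cube $R$ of $\F_{k}$, let $\phi^{k,R}$ be the restriction of $\phi$ to the cubes of $\F_{k}$ contained in $R$.
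By \ref{item:layer1}, these cubes $R$ cover $U_{k}$, and $|f|\le S_{\ell(R)}\phi^{k,R}$ on $U_{k}\cap R$.
By \ref{item:layer2} and \eqref{eqn:comparison}, $U_{k}\cap R\subset\Omega_{\ell(R)}$.
Cover $R$ by a bounded number of balls of radius $\ell(R)$, and use Corollary \ref{cor:local}\ref{item:local2} in each of them. We obtain
\[
\int_{U_{k}\cap R}|f|^{s}\,d\sigma\le C\,C_{*}^{s}\,\|\phi^{k,R}\|^{s}.
\]
By \ref{item:layer0}, $\sum_{k,R}\|\phi^{k,R}\|^{p}\le2\|\phi\|^{p}$.
Since $s\ge p$, summing over $k$ and $R$ gives $\|f\|_{L^{s}(\sigma)}\le C\,C_{*}\|\nabla f\|_{p}$.
\end{proof}

\begin{corollary}\label{cor:adams}
Let $w=1$, $1<p<n$ and $p<s<\infty$. For every open set $\Omega$,
\[
C_{T}^{s}\approx\sup_{x\in\R^{n},\ r>0}\frac{\sigma(B(x,r)\cap\Omega_{r})}{r^{s(n-p)/p}}.
\]
\end{corollary}

\begin{proof}
Denote the supremum by $A$.
Testing with cutoff functions in Theorem \ref{thm:trace}\ref{item:lower} gives $A\le C\,C_{T}^{s}$.
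Conversely, let $B$ have radius $r$ and let $\nu=\one_{B\cap\Omega_{r}}\sigma$.
Since $\Omega_{r}\subset\Omega_{t}$ for $t\le r$, we have $\nu(B(x,t))\le At^{s(n-p)/p}$ for all $x$ and $t$.
By Adams' theorem \cite{Ad}, this growth condition implies $\|f\|_{L^{s}(\nu)}\le CA^{1/s}\|\nabla f\|_{p}$ on $C_{c}^{\infty}(\R^{n})$.
Hence $C_{B}\le CA^{1/s}$.
\end{proof}

\section{Quasilinear equations with measure coefficients}\label{sec:pde}

\begin{proof}[Proof of Theorem \ref{thm:wolff}]
Let $s=\gamma p/(p-1+\gamma)$, so that $0<s<p$ and $\gamma=s(p-1)/(p-s)$.
By Theorem \ref{thm:hara}(i) and Theorem \ref{thm:trace}\ref{item:upper}, both integrals are comparable to $C_{T}^{sp/(p-s)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pde}]
Theorem \ref{thm:wolff} gives $I_{\gamma}\approx J_{\gamma}$ for every $\gamma>0$.
Now apply parts (ii) and (iii) of Theorem \ref{thm:hara}.
\end{proof}

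In particular, let $\sigma\in\M_{0}^{+}(\Omega)$, with $\Omega$ a bounded domain, and suppose that $\W_{\Omega}\sigma\in L^{\gamma}(\sigma)$ for some $\gamma>0$.
Then $-\Delta_{p,w}u=\sigma$ has a minimal nonnegative $(p,w)$-superharmonic solution.
This requires neither finiteness of $\sigma$ nor regularity of $\partial\Omega$.

The next two examples take $\Omega=(0,1)$ and $w=1$, in which case $\delta<\rho\le C\delta$.

\begin{remark}\label{rem:sharp}
Let $d\sigma=\delta^{-p}\,dx$.
Since $\delta\ge cr$ on $\Omega_{r}$, the potential $\W_{\Omega}\sigma$ is bounded.
However, a supersolution of $-\Delta_{p}u=\sigma$ satisfies $u'(x)\ge c/x$ near $0$, so it cannot be nonnegative.
Thus $\w_{p,w}\sigma\equiv\infty$.
Hence Theorem \ref{thm:wolff} has neither an $L^{\infty}$ version nor a pointwise version.
\end{remark}

\begin{remark}
The set $\Omega_{r}$ cannot be omitted from the integrand in Definition \ref{def:potential}.
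Let $\sigma$ consist of a unit mass at $1/2$ and a mass $\epsilon^{-1/p'}$ at $\epsilon$.
For $s=1$ we have $C_{T}\le2$.
Since $\rho(1/2)>1/2$, the potential without $\Omega_{r}$ tends to infinity at the point $1/2$ as $\epsilon\to0$.
\end{remark}

\section{Domains satisfying the Hardy inequality}\label{sec:hardy}

We first show that if the complement has small capacity near a cube, then most points of the cube have a small Wiener sum.

\begin{lemma}\label{lem:measure}
There is $\tau_{3}\in(0,\tau_{1}/2]$, depending only on the data, such that $\bar\theta_{P}\le\tau_{3}$ implies $w(P^{\tau_{1}/2})\ge w(P)/2$.
\end{lemma}

\begin{proof}
Let $\phi$ be a sum of nearly optimal admissible sequences, one for each cube of $\Nb(P)$, so that $\|\phi\|^{p}\le C\tau_{3}^{p-1}\kappa_{P}$.
Let $b$ and $\psi$ be as in Lemma \ref{lem:hardy_up}.
By that lemma, \eqref{eqn:shift} and \eqref{eqn:mean}, the mean of $S_{\ell(P)}(\bar\phi+\bar\psi)$ over $P$ is at most $C\tau_{3}^{1/p'}$.
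If $\tau_{3}$ is small, then
\begin{equation}\label{eqn:good}
S_{\ell(P)}(\bar\phi+\bar\psi)(x)\le\min\{1/2,\tau_{1}/4\}
\end{equation}
on a subset of $P$ of measure at least $w(P)/2$.

Fix $x$ in this subset.
Since $S_{\ell(P)}\phi(x)<1$, we have $x\notin E$.
Let $x\in Q\subset P$ and $R\in\Nb(Q)$.
Each ancestor of $R$ is a neighbor of the ancestor of $Q$ of the same size.
By \eqref{eqn:good}, the sum of $\phi$ over the strict ancestors of $R$ is therefore at most $1/2$.
By admissibility, $S_{\ell(R)}\phi\ge1/2$ on $E\cap R$, and so $\theta_{R}\le2\psi_{R}$.
Summing over $R$ and $Q$, we get $\Theta_{P}(x)\le2S_{\ell(P)}\bar\psi(x)\le\tau_{1}/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hardy}]
Suppose that \eqref{eqn:hardy} holds.
Apply Theorem \ref{thm:trace}\ref{item:lower} with $s=p$ and $d\sigma=\delta^{-p}\,dw$, and test with a cutoff function.
This gives \eqref{eqn:hardy_cond} with $A\le C\,C_{H}$.

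Conversely, assume \eqref{eqn:hardy_cond}.
From now on, constants may depend on $A$.
Put $\tau=\tau_{3}$ and, for a cube $Q$,
\[
\G(Q):=\Bigl\{P\subset Q\colon\dist(P,E)<\ell(P),\ \sum_{P\subset R\subset Q}\bar\theta_{R}\le\tau\Bigr\}.
\]

We first prove a packing estimate.
Let $P\in\G(Q)$.
Then $P^{\tau_{1}/2}\subset Q^{\tau_{1}}\subset\Omega_{\ell(Q)}$, so Lemma \ref{lem:measure} gives $w(P\cap\Omega_{\ell(Q)})\ge w(P)/2$.
Moreover, $\delta\le(1+\sqrt n)\ell(P)$ on $P$.
Covering $Q$ by a bounded number of balls of radius $\ell(Q)$ and using \eqref{eqn:hardy_cond}, we obtain
\begin{equation}\label{eqn:packing}
\sum_{P\in\G(Q)}\kappa_{P}
\le2\int_{Q\cap\Omega_{\ell(Q)}}\sum_{P\in\G(Q)}\frac{\one_{P}}{\ell(P)^{p}}\,dw
\le C\int_{Q\cap\Omega_{\ell(Q)}}\frac{dw}{\delta^{p}}
\le L\kappa_{Q},
\end{equation}
where $L\ge2$ depends only on $A$ and the data.

Next we show that \eqref{eqn:packing} improves itself.
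Let $\alpha_{j}$ be the sum of $\kappa_{P}$ over the cubes $P\in\G(Q)$ of side $2^{-j}\ell(Q)$.
If $P'\in\G(Q)$ and $P'\subset P\subset Q$, then $P\in\G(Q)$ and $P'\in\G(P)$.
Applying \eqref{eqn:packing} to each such $P$ gives $\sum_{i\ge j}\alpha_{i}\le L\alpha_{j}$.
So the tails of the series $\sum_{i}\alpha_{i}$ decrease by the factor $1-1/L$ at each step, and $\alpha_{j}\le L(1-1/L)^{j}\kappa_{Q}$.
Fix $\epsilon\in(0,1]$ with $2^{\epsilon}(1-1/L)<1$, and set
\[
m_{Q}(x):=\max\left\{\frac{\ell(Q)}{\delta(x)},\frac{\delta(x)}{\ell(Q)}\right\}.
\]
We claim that
\begin{equation}\label{eqn:improved}
\int_{Q^{\tau}}\frac{m_{Q}^{\epsilon}}{\delta^{p}}\,dw\le C\kappa_{Q}.
\end{equation}
Where $\delta\ge\ell(Q)$, the integrand is at most $\ell(Q)^{-p}$.
If $x\in Q^{\tau}$ and $\delta(x)<\ell(Q)$, then the cube $P\ni x$ with $\delta(x)<\ell(P)\le2\delta(x)$ belongs to $\G(Q)$.
The integral over the set of such $x$ is thus at most $C\sum_{j}2^{j\epsilon}\alpha_{j}\le C\kappa_{Q}$.
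This proves \eqref{eqn:improved}.

Finally, let $f\in C_{c}^{\infty}(\Omega)$ and take $\phi$ from Theorem \ref{thm:domination}\ref{item:dom1}.
For every $x\in\Omega$ we have $\sum_{Q\ni x}m_{Q}(x)^{-\epsilon/(p-1)}\le C$.
H\"older's inequality therefore gives
\[
|f|^{p}\le(T_{\tau}\phi)^{p}\le C\sum_{Q}\phi_{Q}^{p}\,m_{Q}^{\epsilon}\,\one_{Q^{\tau}}.
\]
Integrating against $\delta^{-p}\,dw$ and using \eqref{eqn:improved}, we conclude that
\[
\int_{\Omega}\frac{|f|^{p}}{\delta^{p}}\,dw\le C\|\phi\|^{p}\le C\|\nabla f\|_{p}^{p}.\qedhere
\]
\end{proof}

\end{document}
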